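# Pure traction elasticity to all orders: Γ-expansion, sharp remainders, and exact reduction to the rotation group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maor and Mora derived linear elasticity from finite elasticity for all equilibrated dead loads of size $\varepsilon$, determining the energy up to $o(\varepsilon^2)$. We prove a Γ-convergence theorem at every order $\varepsilon^q$, $q\ge2$, permitted by the integrability of the linearized solutions. Up to $o(\varepsilon^q)$, the nonconvex problem reduces to minimizing an explicit polynomial on $SO(n)$, and the exponent $q$ is sharp. The stored energy need only grow linearly. For homogeneous materials in three-dimensional Lipschitz domains with $L^2$ forces, the sharp order is $q=3$. For Hölder data the reduction is exact, so global minimizers exist without any convexity assumption, and all of them are $C^{1,\alpha}$.

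## 1. Introduction

Consider the energy $\int_\Omega W(x,\nabla y)\,dx-\varepsilon L(y)$ without boundary conditions, where $L$ is an equilibrated dead load.

### Previous results

Dal Maso, Negri and Percivale [DNP] derived linear elasticity by Γ-convergence under Dirichlet conditions. Agostiniani, Dal Maso and DeSimone [ADD] allowed growth of order $p\in(1,2]$ and proved strong convergence of minimizers. Maddalena, Percivale and Tomarelli [MPT] treated pure traction under a compatibility condition on the load.

Maor and Mora [MM, Theorems 5.1–5.3] removed that condition. For quadratic growth and all equilibrated $L^2$ forces, they proved compactness and Γ-convergence at the scale $\varepsilon^2$. They also showed that the rotations of almost minimizers lie within $o(\sqrt\varepsilon)$ of the set of optimal rotations.

Mainini and Percivale [MP] extended the convergence of minima and almost minimizers, for $n=3$, to $p\in(1,2]$ and to incompressible materials. See also [JS] for incompressibility and [MR] for pressure loads. To my knowledge these are the strongest available results on global minimizers of the traction problem. All of them stop at order $\varepsilon^2$.

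There is also a classical local theory for smooth data, which begins with the series of Signorini and the work of Stoppelli. Chillingworth, Marsden and Wan [CMW] reduce the search for smooth, nearly stress-free equilibria to a potential on $SO(3)$. This theory does not compare those equilibria with arbitrary Sobolev deformations. For displacement problems, global minimality of small smooth solutions was obtained under suitable hypotheses by Zhang [Z] and by Neukamm and Schäffner [NS]. Related uniqueness results are in [SS].

### What is new

1. **Every order.** Theorem A gives a global coercive lower bound and Γ-convergence at order $\varepsilon^q$. The case $q=p=2$ is the theorem of [MM], under the same hypotheses. We also allow the endpoint $p=1$.
2. **Sharp order for rough data.** For a homogeneous $C^3$ material, any Lipschitz domain in $\mathbb R^3$ and any equilibrated $L^2$ forces, we compute the $\varepsilon^3$ term of the minimal energy. The bound $o(\sqrt\varepsilon)$ on the rotations improves to $O(\varepsilon)$. No higher exponent than $3$ is valid for this class (Corollary B, Propositions D and E).
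3. **Exact reduction.** For Hölder data, Theorem C has no error term and identifies all global minimizers. For analytic materials they are given by convergent series.

We treat compressible materials and dead loads throughout.

## 2. Setting and results

Let $n\ge2$, and let $\Omega\subset\mathbb R^n$ be a bounded connected Lipschitz domain, translated so that $\int_\Omega x\,dx=0$. Write $\langle\cdot\rangle$ for the mean over $\Omega$. Fix $p\in[1,2]$ and put
$$G(t)=\min\{t^2,t^p\},\qquad G(A)=G(|A|),\qquad d(A)=\operatorname{dist}(A,SO(n)).$$
We will use the elementary inequalities
$$G(s+t)\le4G(s)+4G(t),\qquad \|A\|_{L^p}\le C\Big(\int G(A)\Big)^{1/2}\ \text{ if }\int G(A)\le1.\tag{2.1}$$

The standing assumptions are the following. We usually suppress the variable $x$.

**(W)** $W:\Omega\times\mathbb R^{n\times n}\to[0,\infty]$ is Lebesgue × Borel measurable. It satisfies $W(x,I)=0$, $W(x,RA)=W(x,A)$ for $R\in SO(n)$, and $W(x,A)\ge c_0G(d(A))$ with $c_0>0$.

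**(L)** $L(v)=\int\sigma:\nabla v$ for some $\sigma\in L^{p'}(\Omega;\mathbb R^{n\times n})$.

By the Hahn–Banach theorem, (L) describes all bounded functionals on $W^{1,p}$ that vanish on constants. For $p=2$ it includes all equilibrated loads
$$L(v)=\int_{\partial\Omega}f\cdot v+\int_\Omega g\cdot v,\qquad f\in L^2(\partial\Omega),\ g\in L^2(\Omega).\tag{2.2}$$

As in [MM], let $F(A)=L(Ax)$, and let $\mathcal R=\operatorname{argmax}_{SO(n)}F$ be the set of optimal rotations. Set
$$m_1(R)=\max_{SO(n)}F-F(R),\qquad J_\varepsilon(y)=\int W(\nabla y)-\varepsilon L(y)+\varepsilon\max_{SO(n)}F,\qquad y\in W^{1,p}(\Omega;\mathbb R^n).$$

### Frames

Define a space and a bounded projection onto it by
$$X^s=\{v\in W^{1,s}:\langle v\rangle=0,\ \langle\operatorname{skew}\nabla v\rangle=0\},\qquad \Pi v=v-\langle v\rangle-\langle\operatorname{skew}\nabla v\rangle x.$$
A *frame* of $y$ is a rotation $R$ nearest to $\langle\nabla y\rangle$. By minimality, $R^T\langle\nabla y\rangle$ is symmetric. Hence $y=R(x+w)+\langle y\rangle$ with a *displacement* $w\in X^p$, and
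$$J_\varepsilon(y)=\varepsilon m_1(R)+\int W(I+\nabla w)-\varepsilon L(Rw).\tag{2.3}$$
Conversely, if $w\in X^p$ and $|\langle\nabla w\rangle|<1$, then $I+\langle\nabla w\rangle$ is symmetric and positive definite. In that case $R$ is the unique frame of $R(x+w)$.

### The hypothesis of order $q$

Let $q\ge2$ be real and let $N=\lfloor q/2\rfloor$. Hypothesis $(H_q)$ has two parts.

**(a)** For some $r_0>0$,
$$|W(x,I+B)-P(x,B)|\le\kappa(|B|)|B|^q\quad\text{for }|B|\le r_0,\qquad P=\sum_{2\le k\le q}P_k .$$
Here $P_k(x,\cdot)$ is a homogeneous polynomial of degree $k$ with coefficients in $L^\infty(\Omega)$, and $\kappa$ is nondecreasing with $\kappa(0+)=0$.

Write $Q(B)=P_2(B)=\frac12\mathbb CB:B$, with $\mathbb C$ symmetric. By (W), $Q(B)=Q(\operatorname{sym}B)\ge c_0|\operatorname{sym}B|^2$. By Korn's inequality, each $\tau\in L^2$ determines a unique $\mathcal S\tau\in X^2$ with
$$\int\mathbb C\nabla(\mathcal S\tau):\nabla\varphi=\int\tau:\nabla\varphi\qquad\text{for all }\varphi\in X^2.$$
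Let $[t^j]$ denote the coefficient of $t^j$. Following Signorini's scheme, define
$$u_1(R)=\mathcal S(R^T\sigma),\qquad u_j(R)=-\mathcal S\Big([t^j]\,DP\Big(\sum_{i<j}t^i\nabla u_i(R)\Big)\Big)\quad(2\le j\le N).\tag{2.4}$$

**(b)** $\sigma\in L^q$, and $u_j(R)\in W^{1,q/j}$ for all $R\in SO(n)$ and $1\le j\le N$.

Condition (b) is read inductively. If it holds for $i<j$, the argument of $\mathcal S$ in (2.4) belongs to $L^{q/j}\subset L^2$, so $u_j$ is defined. The condition concerns only linear problems, and **it is automatic for $q=2$**. Proposition D verifies it for larger $q$.

Define
$$V_{t,R}=\sum_{j=1}^Nt^ju_j(R),\qquad m_k(R)=\int[t^k]\big(P(\nabla V_{t,R})-tR^T\sigma:\nabla V_{t,R}\big)\quad(2\le k\le q),$$
$$\Phi_\varepsilon(R)=\sum_{1\le k\le q}\varepsilon^km_k(R).$$
Each $m_k$ is a polynomial in $R$. The equation for $u_1$ gives
$$m_2(R)=-\int Q(\nabla u_1(R)),\qquad m_3(R)=\int P_3(\nabla u_1(R)).$$

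### Main results

**Theorem A.** *Assume (W), (L) and $(H_q)$. There are $c>0$ and $\eta_\varepsilon\to0$ such that the following hold for small $\varepsilon>0$.*

*(i) For every $y\in W^{1,p}$, with frame $R$ and displacement $w$,*
$$J_\varepsilon(y)\ge\Phi_\varepsilon(R)+c\int G(\nabla w-\nabla V_{\varepsilon,R})-\eta_\varepsilon\varepsilon^q.$$

*(ii) For every $R\in SO(n)$ there is a bi-Lipschitz $y$ with frame $R$ and $|J_\varepsilon(y)-\Phi_\varepsilon(R)|\le\eta_\varepsilon\varepsilon^q$.*

*(iii) For deformations $y_\varepsilon$ with frames $R_\varepsilon$ and displacements $w_\varepsilon$, put*
$$z_\varepsilon=\frac{w_\varepsilon-V_{\varepsilon,R_\varepsilon}}{\varepsilon^{q/2}},\qquad \mathcal E_\varepsilon=\frac{J_\varepsilon(y_\varepsilon)-\Phi_\varepsilon(R_\varepsilon)}{\varepsilon^q}.$$
*Then $\mathcal E_\varepsilon$ Γ-converges to $\int Q(\nabla z)$ as $\varepsilon\to0$, in the following sense.*

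- *If $\mathcal E_\varepsilon\le C$, a subsequence of $z_\varepsilon$ converges weakly in $W^{1,p}$ to some $z\in X^2$.*
- *If $z_\varepsilon\rightharpoonup z\in X^2$ in $W^{1,p}$, then $\liminf\mathcal E_\varepsilon\ge\int Q(\nabla z)$.*
- *For any $z\in X^2$ and any rotations $R_\varepsilon$, there are $y_\varepsilon$ with these frames such that $z_\varepsilon\to z$ in $H^1$ and $\mathcal E_\varepsilon\to\int Q(\nabla z)$.*

We recall the geometry of $\mathcal R$ from [MM, (4.1) and Proposition 4.1]. It is a compact submanifold of $SO(n)$. For $S\in\mathcal R$ and skew $K$, we have $F(SK)=0$ and $F(SK^2)\le0$, with equality exactly when $SK$ is tangent to $\mathcal R$. Let $N_S$ be the space of skew $K$ for which $SK$ is normal to $\mathcal R$. Taylor expansion and compactness give
$$-F(SK^2)\ge c|K|^2\quad(K\in N_S),\qquad m_1(R)\ge c\operatorname{dist}^2(R,\mathcal R).\tag{2.5}$$

To recover the theorem of [MM], take $q=p=2$. Then $w_\varepsilon/\varepsilon=u_1(R_\varepsilon)+z_\varepsilon$, and
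$$m_2(R)+\int Q(\nabla z)=\int Q(\nabla u)-L(Ru)\qquad\text{for }u=u_1(R)+z.$$
The remaining term of their Γ-limit is $\lim\varepsilon^{-1}m_1(Se^{\sqrt\varepsilon K})=-\frac12F(SK^2)$. Their compactness statement follows from (i) and (2.5).

**Corollary B.** *Under the hypotheses of Theorem A,*
$$\inf J_\varepsilon=\min_{SO(n)}\Phi_\varepsilon+o(\varepsilon^q).$$
*If $J_\varepsilon(y_\varepsilon)\le\inf J_\varepsilon+o(\varepsilon^q)$, then $\Phi_\varepsilon(R_\varepsilon)=\min\Phi_\varepsilon+o(\varepsilon^q)$ and*
$$\|w_\varepsilon-V_{\varepsilon,R_\varepsilon}\|_{W^{1,p}}=o(\varepsilon^{q/2}),\qquad \operatorname{dist}(R_\varepsilon,\mathcal R)=O(\varepsilon)+o(\varepsilon^{(q-1)/2}).$$
*Suppose in addition that $q\ge3$. For $S\in\operatorname{argmin}_{\mathcal R}m_2$ and $K\in N_S$, let*
$$\Lambda(S,K)=\int P_3(\nabla u_1(S))-\tfrac12F(SK^2)-L(SKu_1(S)).$$
*Then*
$$\inf J_\varepsilon=\varepsilon^2\min_{\mathcal R}m_2+\varepsilon^3\min\Lambda+o(\varepsilon^3).$$
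*Moreover, $R_\varepsilon=S_\varepsilon e^{\varepsilon K_\varepsilon}$ with $S_\varepsilon\in\mathcal R$ and bounded $K_\varepsilon\in N_{S_\varepsilon}$, and every limit point of $(S_\varepsilon,K_\varepsilon)$ minimizes $\Lambda$.*

**Theorem C.** *Assume (W) and (L). Let $0<\alpha<1$, $\partial\Omega\in C^{1,\alpha}$ and $\sigma\in C^{0,\alpha}(\overline\Omega)$. Suppose that the derivatives $D_B^kW(x,I+B)$, $k\le3$, are continuous on $\overline\Omega\times\{|B|\le r_0\}$ and are $\alpha$-Hölder in $x$, uniformly in $B$.*

*There are $\varepsilon_0,c,C>0$ and, for $0<\varepsilon\le\varepsilon_0$ and $R\in SO(n)$, maps $v_{\varepsilon,R}\in X^2\cap C^{1,\alpha}(\overline\Omega)$ with $\|v_{\varepsilon,R}-\varepsilon u_1(R)\|_{C^{1,\alpha}}\le C\varepsilon^2$, such that the following hold.*

*(i) The function $\Psi_\varepsilon(R)=J_\varepsilon(R(x+v_{\varepsilon,R}))$ is continuous. Every $y\in W^{1,p}$ with frame $R$ and displacement $w$ satisfies*
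$$J_\varepsilon(y)\ge\Psi_\varepsilon(R)+c\int G(\nabla w-\nabla v_{\varepsilon,R}).$$

*(ii) $J_\varepsilon$ attains its infimum. Its minimizers are exactly the maps $R(x+v_{\varepsilon,R})+b$ with $R\in\operatorname{argmin}\Psi_\varepsilon$ and $b\in\mathbb R^n$. They are orientation-preserving $C^{1,\alpha}$ embeddings.*

*(iii) Suppose that $W(x,I+B)=\sum_{k\ge2}P_k(x,B)$ for small $B$, where the coefficients of $P_k$ have $C^{0,\alpha}$ norm at most $C^k$. Then, for small $\varepsilon$ and uniformly in $R$,*
$$v_{\varepsilon,R}=\sum_{j\ge1}\varepsilon^ju_j(R)\ \text{ in }C^{1,\alpha},\qquad \Psi_\varepsilon(R)=\sum_{k\ge1}\varepsilon^km_k(R).$$

The next proposition collects consequences of known linear regularity theory.

**Proposition D.** *Part (b) of $(H_q)$ holds in each of the following cases.*

1. *$\sigma\in L^q$ and $2\le q\le q_0$, for some $q_0>2$ depending only on $\Omega$ and $\mathbb C$.*
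2. *$n\ge3$, $q=2n/(n-1)$, $\mathbb C$ is constant, and $L$ has the form (2.2).*
3. *$\partial\Omega\in C^1$, $\mathbb C$ is continuous on $\overline\Omega$, and $\sigma\in L^q$, for any $q\in[2,\infty)$.*

In case 2, $\sigma$ is a suitably chosen representative of $L$. The functions $u_j$ and $m_k$ depend on $\sigma$ only through $L$.

**Proposition E.** *Let $\Omega$ be the unit ball and let $s>2$. There are a load and two homogeneous densities $W_0,W_1$ with the following properties. The densities coincide and are analytic near $SO(n)$. Both problems satisfy (W) and (L) with $p=2$, and $(H_q)$ for all $2\le q<s$. Nevertheless, their energies satisfy*
$$\inf J^1_\varepsilon-\inf J^0_\varepsilon\ge c\,\varepsilon^s\qquad\text{for small }\varepsilon,$$
*with $c>0$. If $n=3$ and $s>3$, the load has the form (2.2).*

The two problems have the same $\Phi_\varepsilon$. Hence the exponent $q$ in the remainder of Corollary B cannot be increased, for this or any other approximation that uses $W$ only near $SO(n)$.

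## 3. A comparison inequality

We use two results of Friesecke, James and Müller.

**Rigidity** [FJM, Theorem 3.1]. For $Y\in H^1$ there is $T\in SO(n)$ with $\int|\nabla Y-T|^2\le C\int d(\nabla Y)^2$.

**Truncation** [FJM, Proposition A.1]. Let $1\le s<\infty$, $u\in W^{1,s}$ and $\lambda>0$. There is a Lipschitz map $\tilde u$ such that
$$\|\nabla\tilde u\|_\infty\le C\lambda,\qquad \lambda^s|\{\tilde u\ne u\}|+\int|\nabla\tilde u-\nabla u|^s\le C\int_{\{|\nabla u|>\lambda\}}|\nabla u|^s.\tag{3.1}$$
The constant depends only on $\Omega$ and $s$.

The first half of the next proof is the standard derivation of rigidity with mixed growth; compare [ADD] and [CDM].

**Lemma 1.** *Let $\varphi\in X^p$. Suppose that $I$ is a nearest rotation to $I+E+\langle\nabla\varphi\rangle$ for some matrix $E$ with $|E|\le\frac14$. Then*
$$\int G(\nabla\varphi)\le C_0\int G(d(I+\nabla\varphi)),\qquad C_0=C_0(\Omega,p).$$

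*Proof.* Put $Y=x+\varphi$ and $\mathcal D=\int G(d(\nabla Y))$. Where $|\nabla Y|>2\sqrt n$, we have $|\nabla Y|^p\le4G(d(\nabla Y))$. Thus (3.1) gives $\tilde Y$ with
$$|\nabla\tilde Y|\le C,\qquad |\{\tilde Y\ne Y\}|+\int|\nabla\tilde Y-\nabla Y|^p\le C\mathcal D.$$
The gradients agree almost everywhere on $\{\tilde Y=Y\}$, and $G(t)$ is comparable to $t^2$ on bounded intervals. Hence $\int d(\nabla\tilde Y)^2\le C\mathcal D$. Rigidity and (2.1) give a rotation $T$ with
$$\int G(\nabla Y-T)\le C\mathcal D.$$

It remains to prove $|T-I|^2\le C\mathcal D$. Since $SO(n)$ is bounded, we may assume that $\mathcal D$ is small. The matrix $M=\langle\nabla Y\rangle$ is symmetric, and $|M-T|\le C\mathcal D^{1/2}$ by (2.1). By hypothesis $|M+E-I|\le|M+E-T|$, so
$$|T-I|\le2|M+E-T|\le\tfrac12+C\mathcal D^{1/2}\le1.$$
The identity $\operatorname{sym}(T-I)=-\frac12(T-I)^T(T-I)$ now gives $|\operatorname{sym}(T-I)|\le\frac12|T-I|$. Therefore
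$$|T-I|\le2|\operatorname{skew}T|=2|\operatorname{skew}(T-M)|\le C\mathcal D^{1/2}.\qquad\square$$

For the rest of this section, $P(x,\cdot)$ may be any $C^2$ function on $\{|B|\le r_0\}$, measurable in $x$, with these properties:

- $P(x,0)=0$, $DP(x,0)=0$, and $D^2P(x,B)\to\mathbb C(x)$ uniformly in $x$ as $B\to0$, where $\mathbb C$ is bounded;
- $|W(x,I+B)-P(x,B)|\le\omega(|B|)$, where $\omega$ is nondecreasing and $\omega(t)=o(t^2)$.

For Theorem A we take the polynomial in $(H_q)$ and $\omega(t)=\kappa(t)t^q$. For Theorem C we take $P(B)=W(I+B)$ and $\omega=0$.

**Lemma 2.** *For every $\theta>0$ there are $r,\delta\in(0,\frac14]$ such that, for $|B|\le\delta$ and every matrix $H$, the quantity*
$$\Delta=W(I+B+H)-P(B)-DP(B):H+\omega(2|B|)+\theta G(H)$$
*satisfies*
$$\Delta\ge\tfrac{c_0}4G(d(I+H))\qquad\text{and}\qquad\Delta\ge Q(H)\mathbf 1_{\{|H|\le r\}}.$$

*Proof.* Choose $r\le\min\{\frac14,\frac{r_0}2\}$ so small that, for $|B|,|H|\le r$,
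$$|P(B+H)-P(B)-DP(B):H-Q(H)|\le\tfrac\theta4|H|^2,\qquad\omega(2|H|)\le\tfrac\theta4|H|^2.$$
We will take $\delta\le r$.

Suppose $|H|\le r$. Since $\omega(|B+H|)\le\omega(2|B|)+\omega(2|H|)$, we obtain $\Delta\ge Q(H)+\frac\theta2|H|^2$. The same estimates with $B=0$ give $Q(H)+\frac\theta2|H|^2\ge W(I+H)$. Both claims follow.

Suppose $|H|>r$. By (W) and (2.1),
$$W(I+B+H)\ge\tfrac{c_0}4G(d(I+H))-c_0G(B).$$
Also $G(H)\ge\frac{r^2}2(1+|H|)$. Hence, for small enough $\delta$,
$$c_0G(B)+|P(B)|+|DP(B)||H|\le C\delta(1+|H|)\le\theta G(H).$$
Thus $\Delta\ge\frac{c_0}4G(d(I+H))\ge0$. $\square$

For $v\in X^\infty$ with small gradient and $R\in SO(n)$, define the approximate energy and the residual by
$$e(v)=\varepsilon m_1(R)+\int P(\nabla v)-\varepsilon L(Rv),\qquad \rho(\varphi)=\int\big(DP(\nabla v)-\varepsilon R^T\sigma\big):\nabla\varphi.$$
The key step is to apply rigidity to $x+w-v$, the deformation generated by the difference of two displacements.

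**Proposition 3.** *Let $y$ have frame $R$ and displacement $w$. Let $v\in X^\infty$, and put*
$$\varphi=w-v,\qquad\mathcal G=\int G(\nabla\varphi),\qquad \Xi=J_\varepsilon(y)-e(v)-\rho(\varphi)+\int\omega(2|\nabla v|).$$
*There are $c_1,\delta_1>0$, independent of $y,v,R,\varepsilon$, such that*
$$\Xi\ge c_1\mathcal G\qquad\text{if }\|\nabla v\|_\infty\le\delta_1.\tag{3.2}$$
*For every $\theta>0$, with $r,\delta$ as in Lemma 2,*
$$\Xi\ge\int_{\{|\nabla\varphi|\le r\}}Q(\nabla\varphi)-\theta\mathcal G\qquad\text{if }\|\nabla v\|_\infty\le\delta.\tag{3.3}$$

*Proof.* Take $B=\nabla v$ and $H=\nabla\varphi$ in Lemma 2. By (2.3), $\Xi=\int\Delta-\theta\mathcal G$. This gives (3.3).

Since $R$ is a frame, $I$ is a nearest rotation to $I+\langle\nabla v\rangle+\langle\nabla\varphi\rangle$. Lemma 1 therefore applies with $E=\langle\nabla v\rangle$, and yields $\int\Delta\ge\frac{c_0}{4C_0}\mathcal G$. Choosing $\theta=c_1=c_0/(8C_0)$ gives (3.2). $\square$

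## 4. Proof of Theorem A

All estimates in this section are uniform in $R\in SO(n)$.

The gradient of $V_{\varepsilon,R}$ may be unbounded, and $R(x+V_{\varepsilon,R})$ may have infinite energy. We first replace $V_{\varepsilon,R}$ by a map to which Proposition 3 applies.

**Lemma 4.** *Under $(H_q)$ there are maps $v=v^{\varepsilon,R}\in X^\infty$ such that*
$$\|\nabla v\|_\infty\to0,\qquad\|\nabla v\|_q\le C\varepsilon,\qquad\|\nabla v-\nabla V_{\varepsilon,R}\|_2=o(\varepsilon^{q/2}),\tag{4.1}$$
$$e(v)=\Phi_\varepsilon(R)+o(\varepsilon^q),\tag{4.2}$$
$$|\rho(\varphi)|\le o(\varepsilon^{q/2})\|\nabla\varphi\|_2\qquad\text{uniformly in }\varphi\in X^2.\tag{4.3}$$

*Proof.* **Step 1: a common majorant.** We claim that $u_j(R)=\sum_l\pi_{jl}(R)\psi_{jl}$, a finite sum with scalar polynomials $\pi_{jl}$ and fixed $\psi_{jl}\in W^{1,q/j}$.

If this holds for all indices below $j$, then (2.4) shows that $u_j$ is an $X^2$-valued polynomial in $R$. Its values on $SO(n)$ span a finite-dimensional space, which lies in $W^{1,q/j}$ by (b). Expanding in a basis of this space proves the claim.

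Consequently there is $h\in L^q$, independent of $R$, with
$$|\sigma|\le h,\qquad|\nabla u_j(R)|\le h^j\quad(1\le j\le N).$$
Consider the two polynomials in $t$
$$\mathfrak e(t)=P(\nabla V_{t,R})-tR^T\sigma:\nabla V_{t,R},\qquad \mathfrak s(t)=DP(\nabla V_{t,R})-tR^T\sigma.$$
Their coefficients $\mathfrak e_k=[t^k]\mathfrak e$ and $\mathfrak s_k=[t^k]\mathfrak s$ satisfy $|\mathfrak e_k|+|\mathfrak s_k|\le Ch^k$, and $\mathfrak e_0,\mathfrak e_1,\mathfrak s_0$ vanish. By the definitions of $m_k$ and $u_j$,
$$\int\mathfrak e_k=m_k(R)\quad(2\le k\le q),\qquad\int\mathfrak s_j:\nabla\varphi=0\quad(1\le j\le N,\ \varphi\in X^2).\tag{4.4}$$

**Step 2: truncation.** Put $a=\varepsilon h$, $V=V_{\varepsilon,R}$ and
$$\delta=\delta_\varepsilon=\varepsilon^{1/2}+\Big(\int_{\{h>\varepsilon^{-1/2}\}}h^q\Big)^{1/(2q)}.$$
Then $\delta\to0$, and we may assume $\delta\le\frac12$. For $0\le k\le q$,
$$\int_{\{a>\delta\}}a^k\le\delta^{k-q}\varepsilon^q\int_{\{h>\varepsilon^{-1/2}\}}h^q\le\delta^{k+q}\varepsilon^q.\tag{4.5}$$
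We have $|\nabla V|\le\sum_{j=1}^Na^j$, which is at most $2a\le2\delta$ on $\{a\le\delta\}$. Since $2N\le q$, (4.5) gives
$$\int_{\{|\nabla V|>2\delta\}}|\nabla V|^2\le C\delta^{q+2}\varepsilon^q.$$
Apply (3.1) to $V$ with $s=2$ and $\lambda=2\delta$. We obtain $\tilde v$ with
$$\|\nabla\tilde v\|_\infty\le C\delta,\qquad|\{\tilde v\ne V\}|+\|\nabla\tilde v-\nabla V\|_2^2=o(\varepsilon^q).$$
Let $Z=\{a>\delta\}\cup\{\tilde v\ne V\}$. By (4.5),
$$\int_Z(1+a^q)=o(\varepsilon^q).\tag{4.6}$$
Almost everywhere outside $Z$ we have $\nabla\tilde v=\nabla V$, $a\le\delta$ and $|\nabla\tilde v|\le2a$. Thus $\tilde v$ satisfies (4.1).

**Step 3: energy and residual.** Outside $Z$, the bounds on the coefficients give
$$\Big|P(\nabla\tilde v)-\varepsilon R^T\sigma:\nabla\tilde v-\sum_{2\le k\le q}\varepsilon^k\mathfrak e_k\Big|\le Ca^{\lfloor q\rfloor+1}\le C\delta^{\lfloor q\rfloor+1-q}a^q,$$
$$\Big|DP(\nabla\tilde v)-\varepsilon R^T\sigma-\sum_{j=1}^N\varepsilon^j\mathfrak s_j\Big|^2\le Ca^{2N+2}\le C\delta^{2N+2-q}a^q.$$
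Both exponents of $\delta$ are positive. On $Z$, both left-hand sides are at most $C(1+a^q)$. By (4.6), their integrals over $\Omega$ are $o(\varepsilon^q)$. Together with (4.4), this proves (4.2) and (4.3) for $\tilde v$.

Finally let $v=\Pi\tilde v$. Since $V\in X^2$, the constant matrix $\nabla v-\nabla\tilde v$ has norm at most
$$C|Z|^{1/2}\|\nabla\tilde v-\nabla V\|_2=o(\varepsilon^q).$$
This change preserves (4.1)–(4.3). $\square$

When $p<2$, competitors need not belong to $H^1$. A second truncation extends the residual estimate to them.

**Lemma 5.** *For the maps of Lemma 4, uniformly in $\varphi\in X^p$,*
$$|\rho(\varphi)|\le o(1)\,(\varepsilon^q+\mathcal G),\qquad\mathcal G=\int G(\nabla\varphi).$$

*Proof.* Apply (3.1) to $\varphi$ with exponent $p$ and $\lambda=1$. Then
$$|\nabla\tilde\varphi|\le C,\qquad |\{\tilde\varphi\ne\varphi\}|+\int|\nabla\varphi-\nabla\tilde\varphi|^p\le C\mathcal G.$$
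Write $\varphi=\varphi_1+\varphi_2$, where $\varphi_1=\Pi\tilde\varphi$ and $\varphi_2=\Pi(\varphi-\tilde\varphi)$. The preceding bounds imply
$$\int|\nabla\varphi_1|^2\le C\mathcal G,\qquad\int|\nabla\varphi_2|^t\le C\mathcal G\quad(1\le t\le p).$$
By (4.3), $|\rho(\varphi_1)|\le o(1)\varepsilon^{q/2}\mathcal G^{1/2}\le o(1)(\varepsilon^q+\mathcal G)$.

Let $s=\max\{q,p'\}$. Then $\sigma\in L^s$ and $1\le s'\le p$. The numbers
$$\mu_\varepsilon=\|\sigma\mathbf 1_{\{|\sigma|>\varepsilon^{-1/2}\}}\|_s$$
tend to zero, and they vanish for small $\varepsilon$ if $s=\infty$. By Hölder's inequality,
$$|\rho(\varphi_2)|\le C\big(\|\nabla v\|_\infty+\varepsilon^{1/2}\big)\mathcal G+C\mu_\varepsilon\,\varepsilon\,\mathcal G^{1/s'}.$$
If $s<\infty$, Young's inequality gives $\varepsilon\mathcal G^{1/s'}\le\varepsilon^s+\mathcal G\le\varepsilon^q+\mathcal G$. The claim follows. $\square$

**Proof of (i).** By (4.1),
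$$\int\omega(2|\nabla v|)\le2^q\kappa(2\|\nabla v\|_\infty)\|\nabla v\|_q^q=o(\varepsilon^q).$$
Combining (3.2), (4.2) and Lemma 5, we obtain for small $\varepsilon$
$$J_\varepsilon(y)\ge\Phi_\varepsilon(R)+\frac{c_1}2\int G(\nabla w-\nabla v)-o(\varepsilon^q),\tag{4.7}$$
uniformly in $y$. By (2.1) and (4.1),
$$\int G(\nabla w-\nabla V_{\varepsilon,R})\le4\int G(\nabla w-\nabla v)+o(\varepsilon^q).$$
This proves (i).

**Compactness and lower bound in (iii).** For the lower bound we may pass to a subsequence realizing the liminf, so in both cases assume $\mathcal E_\varepsilon\le C$. Put
$$\varphi_\varepsilon=w_\varepsilon-v^{\varepsilon,R_\varepsilon},\qquad\zeta_\varepsilon=\varepsilon^{-q/2}\varphi_\varepsilon.$$
By (4.1), $\zeta_\varepsilon-z_\varepsilon\to0$ in $H^1$. By (4.7), $\int G(\nabla\varphi_\varepsilon)\le C\varepsilon^q$.

Fix $r\in(0,1]$, and let $\chi_\varepsilon$ be the indicator of $\{|\nabla\varphi_\varepsilon|\le r\}$. Then
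$$\|\chi_\varepsilon\nabla\zeta_\varepsilon\|_2\le C,\qquad\|(1-\chi_\varepsilon)\nabla\zeta_\varepsilon\|_p\le C_r,\qquad\|(1-\chi_\varepsilon)\nabla\zeta_\varepsilon\|_1\le C_r\varepsilon^{q/2}.$$
The first part is weakly precompact in $L^2$. The second tends weakly to zero in $L^p$, also when $p=1$. By Poincaré's inequality, a subsequence of $\zeta_\varepsilon$ converges weakly in $W^{1,p}$ to some $z\in X^2$. Along it, $\chi_\varepsilon\nabla\zeta_\varepsilon\rightharpoonup\nabla z$ in $L^2$ for every fixed $r$.

Given $\theta>0$, choose $r$ as in Lemma 2. By (3.3), (4.2) and Lemma 5,
$$\mathcal E_\varepsilon\ge\int Q(\chi_\varepsilon\nabla\zeta_\varepsilon)-C\theta-o(1),$$
with $C$ independent of $\theta$. Use weak lower semicontinuity and then let $\theta\to0$.

**Recovery sequences and (ii).** First let $z\in X^\infty$. Put $w=v+\varepsilon^{q/2}z$ and $y=R(x+w)$. Then $\|\nabla w\|_\infty\to0$ and $\|\nabla w\|_q\le C\varepsilon$. For small $\varepsilon$, the map $y$ is therefore bi-Lipschitz and has frame $R$. By part (a) of $(H_q)$,
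$$\int|W(I+\nabla w)-P(\nabla w)|=o(\varepsilon^q).$$
Expanding $P$ about $\nabla v$ and using (4.2) and (4.3), we find
$$J_\varepsilon(y)=e(v)+\varepsilon^{q/2}\rho(z)+\varepsilon^q\int Q(\nabla z)+o(\varepsilon^q)=\Phi_\varepsilon(R)+\varepsilon^q\int Q(\nabla z)+o(\varepsilon^q).$$
Also $z_\varepsilon\to z$ in $H^1$, by (4.1). The choice $z=0$ proves (ii). Since $X^\infty$ is dense in $X^2$, a diagonal argument gives recovery sequences for all $z\in X^2$. $\square$

## 5. Proofs of Corollary B and Theorem C

**Proof of Corollary B.** Parts (i) and (ii) of Theorem A give the formula for $\inf J_\varepsilon$. For almost minimizers they give
$$\big(\Phi_\varepsilon(R_\varepsilon)-\min\Phi_\varepsilon\big)+c\int G(\nabla w_\varepsilon-\nabla V_{\varepsilon,R_\varepsilon})=o(\varepsilon^q).$$
The $W^{1,p}$ estimate follows from (2.1).

Let $S_\varepsilon\in\mathcal R$ be nearest to $R_\varepsilon$ in the geodesic distance, and call that distance $\ell_\varepsilon$. Compare $\Phi_\varepsilon(R_\varepsilon)$ with $\Phi_\varepsilon(S_\varepsilon)$. Since the $m_k$ are Lipschitz, (2.5) gives
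$$c\varepsilon\ell_\varepsilon^2\le C\varepsilon^2\ell_\varepsilon+o(\varepsilon^q).$$
Hence $\ell_\varepsilon=O(\varepsilon)+o(\varepsilon^{(q-1)/2})$.

Now let $q\ge3$. Then $\ell_\varepsilon=O(\varepsilon)$. A shortest geodesic to $\mathcal R$ meets it orthogonally, so $R_\varepsilon=S_\varepsilon e^{\varepsilon K_\varepsilon}$ with bounded $K_\varepsilon\in N_{S_\varepsilon}$.

The formula $u_1(M)=\mathcal S(M^T\sigma)$ is linear in the matrix $M$. Therefore
$$Dm_2(S)[SK]=-\int\mathbb C\nabla u_1(SK):\nabla u_1(S)=-L(SKu_1(S)).$$
Define $\Lambda(S,K)$ by the same formula for all $S\in\mathcal R$. For bounded $K\in N_S$,
$$\Phi_\varepsilon(Se^{\varepsilon K})=\varepsilon^2m_2(S)+\varepsilon^3\Lambda(S,K)+O(\varepsilon^4).$$
Let $m_*=\min_{\mathcal R}m_2$, and let $\Lambda_*$ be the minimum in the statement, which is attained by (2.5). Comparison with a minimizing pair gives
$$\frac{m_2(S_\varepsilon)-m_*}\varepsilon+\Lambda(S_\varepsilon,K_\varepsilon)\le\Lambda_*+o(1).\tag{5.1}$$
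The first term is nonnegative and the second is bounded. Thus every limit point $(S,K)$ satisfies $m_2(S)=m_*$, $K\in N_S$ and $\Lambda(S,K)\le\Lambda_*$, so it is a minimizing pair. Consequently the left side of (5.1) tends to $\Lambda_*$. This is the asserted expansion. $\square$

**Proof of Theorem C.** We use the classical Schauder estimate for the linear traction problem; see [ADN]. For a $C^{1,\alpha}$ domain and $C^{0,\alpha}$ coefficients, it says that $\mathcal S:C^{0,\alpha}(\overline\Omega)\to C^{1,\alpha}(\overline\Omega)$ is bounded. The construction of $v_{\varepsilon,R}$ is the usual Lyapunov–Schmidt construction, as in [CMW]. Global minimality will come from Proposition 3.

Since $W\ge0=W(x,I)$, we have $DW(x,I)=0$. Let $\mathcal N(x,B)=DW(x,I+B)-\mathbb C(x)B$. Taylor's formula gives, for small $B,B'$,
$$|\mathcal N(x,B)-\mathcal N(x,B')|\le C(|B|+|B'|)|B-B'|,$$
$$|\mathcal N(x,B)-\mathcal N(x',B)|\le C|B|^2|x-x'|^\alpha.$$
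Hence $\|\mathcal N(\nabla v)\|_{C^{0,\alpha}}\le C\|v\|_{C^{1,\alpha}}^2$ for small $v$.

For a large fixed $C_1$ and small $\varepsilon$, the map
$$v\longmapsto\mathcal S\big(\varepsilon R^T\sigma-\mathcal N(\nabla v)\big)\tag{5.2}$$
therefore preserves the set $\{v\in X^2:\|v\|_{C^{1,\alpha}}\le C_1\varepsilon\}$. This set is closed in $H^1$, and on it (5.2) is an $H^1$ contraction with constant $O(\varepsilon)$.

Let $v_{\varepsilon,R}$ be the fixed point. It satisfies $\|v_{\varepsilon,R}-\varepsilon u_1(R)\|_{C^{1,\alpha}}\le C\varepsilon^2$. It depends continuously on $R$ in $H^1$ and has uniformly small gradient, so $\Psi_\varepsilon$ is continuous.

Apply Proposition 3 with $P(B)=W(I+B)$, $\omega=0$ and $v=v_{\varepsilon,R}$. Then $e(v)=\Psi_\varepsilon(R)$. The fixed point equation says that $\rho=0$ on $X^2$. The field defining $\rho$ is bounded, so $\rho=0$ on $X^p$ by density. Now (3.2) is exactly (i).

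Part (ii) follows from (i) and the compactness of $SO(n)$. The minimizers are orientation-preserving embeddings because $v_{\varepsilon,R}$ has Lipschitz constant $O(\varepsilon)$.

For (iii), $C^{0,\alpha}$ is a Banach algebra, so $v\mapsto\mathcal N(\nabla v)$ is analytic near $0$ from $C^{1,\alpha}$ to $C^{0,\alpha}$. By the analytic implicit function theorem, the small solution of
$$v=\mathcal S(M^T\sigma-\mathcal N(\nabla v))$$
is a convergent power series in the matrix $M$. Put $M=\varepsilon R$. Comparing coefficients gives (2.4).

It follows that $\Psi_\varepsilon(R)$ is also a convergent power series in $\varepsilon$. By (i), it is the minimum of $J_\varepsilon$ among deformations with frame $R$. Hypothesis $(H_q)$ holds for every $q$, so Theorem A shows that this minimum is $\sum_{k\le q}\varepsilon^km_k(R)+o(\varepsilon^q)$. This identifies the coefficients. $\square$

## 6. Proof of Proposition D

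**Case 1.** The spaces $X^s$, $1<s<\infty$, form a complex interpolation scale, because $\Pi$ is a common bounded projection of the spaces $W^{1,s}$. The elasticity operator $X^s\to(X^{s'})^*$ is bounded for all $s$ and invertible for $s=2$. By Šneĭberg's theorem [Šn], invertibility along such a scale is an open condition. Thus $\mathcal S$ maps $L^q$ into $W^{1,q}$ for $2\le q\le q_0$, for some $q_0\in(2,4)$. In this range $N=1$.

**Case 2.** Again $N=1$. Since $q'=2n/(n+1)$, the trace and Sobolev embeddings map $W^{1,q'}$ into $L^2(\partial\Omega)$ and $L^2(\Omega)$. We may therefore choose $\sigma\in L^{\max\{q,p'\}}$.

Test the equation for $u_1(R)$ with $\Pi\varphi$, for $\varphi\in H^1$. This shows that $u_1(R)$ solves the linear traction problem with body force $R^Tg$ and traction
$$R^Tf-\langle\operatorname{skew}(R^T\sigma)\rangle\nu\in L^2(\partial\Omega),$$
where $\nu$ is the outer normal.

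Subtract the volume potential of the body force. This potential belongs to $H^2(\Omega)\subset W^{1,q}$ and has $L^2$ traction. The difference $u$ solves the homogeneous system, with $L^2$ traction orthogonal to the infinitesimal rigid motions.

For such solutions in Lipschitz domains, the nontangential maximal function $(\nabla u)^*$ belongs to $L^2(\partial\Omega)$. See [GSS, Theorem 1.1]; the isotropic case is due to [DKV]. The standard inequality
$$\|\nabla u\|_{L^{2n/(n-1)}(\Omega)}\le C\|(\nabla u)^*\|_{L^2(\partial\Omega)}$$
completes the proof.

**Case 3.** In $C^1$ domains with continuous coefficients, $\mathcal S:L^s\to W^{1,s}$ is bounded for every $2\le s<\infty$; see [Sh, Section 6]. Apply this to (2.4) inductively, with $s=q/j$. $\square$

## 7. Sharpness

### Proof of Proposition E

Fix $x_0\in\partial\Omega$ and put $\beta=n/s<n-1$. Let $L$ be given by the traction $f(x)=|x-x_0|^{-\beta}e_1$ and the constant body force that equilibrates it. Let
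$$W_0=d^2,\qquad W_1=d^2+(d-1)_+^2.$$

For $2<q<s$ we have $f\in L^{q(n-1)/n}(\partial\Omega)$. By the trace embedding, $L$ is bounded on $W^{1,q'}$, so we may take $\sigma\in L^q$. Proposition D(3) gives $(H_q)$. If $n=3$ and $s>3$, then $\beta<1$ and $f\in L^2(\partial\Omega)$.

Choose $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. Set
$$\varphi(x)=r\,\chi\Big(\frac{x-x_0}r\Big)e_1.$$
Then $|\nabla\varphi|\le C$ and $L(\varphi)\ge c\,r^{n-\beta}$ for small $r$. Define $r$ by $\varepsilon r^{-\beta}=M$, where $M$ is a large constant to be fixed.

The infimum of $J^1_\varepsilon$ is finite for small $\varepsilon$, by Theorem A. Let $y$ be any deformation with $J^1_\varepsilon(y)\le\inf J^1_\varepsilon+r^n$. For bounded $H$ we have $W_1(A+H)\le W_1(A)+C(1+d(A))$. Hence
$$-r^n\le J^1_\varepsilon(y+\varphi)-J^1_\varepsilon(y)\le Cr^n+C\int_{\Omega\cap B_r(x_0)}(d(\nabla y)-1)_+-cMr^n,$$
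with $c,C$ independent of $M$.

Fix $M$ so large that the last integral must be at least $r^n$. The Cauchy–Schwarz inequality gives
$$J^1_\varepsilon(y)-J^0_\varepsilon(y)=\int_\Omega(d(\nabla y)-1)_+^2\ge\frac{r^n}{|B_1|}=\frac{(\varepsilon/M)^s}{|B_1|}.$$
Letting $y$ run through a minimizing sequence for $J^1_\varepsilon$ proves the claim. $\square$

### Selection can occur at arbitrarily high order

Let $\Omega\subset\mathbb R^2$ be a disc of area one, and let $\sigma=\operatorname{diag}(1,-1)$. Then $F=0$ on $SO(2)$, so $\mathcal R=SO(2)$. For odd $k\ge3$, put
$$W(A)=d(A)^2+\chi(d(A))\,(U_{12})^k,\qquad U=\sqrt{A^TA}.$$
Here $0\le\chi\le1$ is continuous, equals $1$ near $0$, and vanishes on $[\frac12,\infty)$. Then $W\ge\frac12d^2$. Theorem C applies, and so does Theorem A with $q=k$.

For constant $\tau$ we have $\mathcal S\tau=\frac12(\operatorname{sym}\tau)x$. For symmetric $B$ we have $P(B)=|B|^2+B_{12}^k$. If $R_\vartheta$ is the rotation by the angle $\vartheta$, it follows that
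$$\nabla u_1(R_\vartheta)=\frac12\begin{pmatrix}\cos\vartheta&-\sin\vartheta\\-\sin\vartheta&-\cos\vartheta\end{pmatrix},\qquad u_j=0\quad(2\le j\le N).$$
Therefore
$$\Phi_\varepsilon(R_\vartheta)=-\frac{\varepsilon^2}2-\Big(\frac\varepsilon2\Big)^k\sin^k\vartheta.$$
Every rotation occurs in a minimizer of the Γ-limit of [MM], and every expansion of order less than $k$ is constant on $SO(2)$. By Corollary B, however, the frames of the true minimizers converge to the single rotation $R_{\pi/2}$. No fixed finite order therefore determines the limits of minimizers for all materials.

### Sublinear growth is not enough

Suppose $W(x,A)\le\psi(|A|)$, where $\psi$ is finite, nondecreasing and $o(t)$ at infinity. If $L\ne0$, choose a smooth $\varphi$ with $L(\varphi)>0$. Then $J_\varepsilon(t\varphi)\to-\infty$ as $t\to\infty$, for every $\varepsilon>0$. Thus the range $p\ge1$ is optimal.
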